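\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem*{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of the block coupling inequality]{A short proof of the block coupling inequality for potentials of non-summable variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$g$-measure, chains of infinite order, block coupling, mixing rate}
\subjclass[2020]{Primary 37A25, 37A50; Secondary 60G10}

\begin{document}

\begin{abstract}
Gallesco and Takahashi derived polynomial mixing rates for potentials of non-summable variations from a block coupling inequality. We give a short, self-contained proof of that inequality. When the chains are coupled on blocks coarser than those in the statement, the probabilities of disagreement satisfy a contracting recursion, which is solved by induction. Neither stochastic domination nor renewal theory is needed. The method also gives their bound on the mixing rate at the endpoint exponent.
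\end{abstract}

\maketitle

\section{Introduction}

Fix a countable alphabet $A$ and a normalized potential $\phi$, so that $g(ax)=e^{\phi(ax)}$ is the probability that the symbol $a$ follows the infinite past $x$. Each past $x$ determines a law $\mu^x$ for a sequence $(\eta_j)_{j\in\Z}$, which equals $x$ up to time $0$ and is generated by $g$ afterwards. The speed at which this sequence forgets $x$ is measured, in total variation, by the relaxation rate and the mixing rate
\begin{align*}
L(n)&=\sup_{x,y}\dtv\big(\mu^x[\eta_n\in\cdot\,],\mu^y[\eta_n\in\cdot\,]\big),\\
M(n)&=\sup_{x,y}\dtv\big(\mu^x[(\eta_j)_{j\ge n}\in\cdot\,],\mu^y[(\eta_j)_{j\ge n}\in\cdot\,]\big).
\end{align*}

For finite alphabets and summable variations, \cite{BFG99} estimated the loss of memory by coupling two chains symbol by symbol and keeping track of their last disagreement. Maximal couplings of whole blocks were used in \cite{JOP12}, and later in \cite{BCJO23}, to prove uniqueness of the stationary chain for non-summable variations. Rates in the non-summable regime are due to Gallesco and Takahashi \cite{GT22}. Their main theorem bounds the probability that two coupled chains differ somewhere in the $n$-th block of a polynomially growing partition of time. The purpose of this paper is to give a simpler proof of that theorem, which is Theorem~\ref{main} below. Corollary~\ref{relax} recalls the resulting bound on $L(n)$. Proposition~\ref{mix}, which is not needed for the theorem, removes the small loss in the exponent of their bound on $M(n)$.

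The proof in \cite{GT22}, the only earlier one that we know of, starts from entropy estimates for a single block and controls the resulting sums through three calculus lemmas. It then applies Strassen's theorem twice to dominate the disagreements by a renewal process, and ends by quoting an estimate for defective renewal sequences. The domination deals with the fact that the bounds on the probability of a disagreement after $k$ agreeing blocks may add up, over $k\ge0$, to more than $1$. Our observation is that this obstacle disappears if we couple $N$ consecutive blocks at once. The bound for $k=0$ stays at a value $\rho<1$ that does not depend on $N$, while the sum of all the other bounds tends to $0$ as $N\to\infty$. A direct induction then proves the theorem, with an explicit constant.

The remaining ingredients are known, and we prove them in full. The coupling is that of \cite{JOP12,GT22}, run on different blocks. Lemma~\ref{block} is the Hellinger estimate of \cite[Lemma~2.4]{JOP12}, written for the $\chi^2$-variation. Lemma~\ref{rec} rests on the usual splitting of a convolution at its midpoint. Recursions of total mass less than $1$ are familiar under Dobrushin-type conditions \cite{FM05,AD26}, where the small mass is a hypothesis on $g$. Here it comes from the choice of the blocks.

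\section{Definitions}

Let $\X=A^{\Z}$ and $\X_-=A^{\{0,-1,-2,\dots\}}$ carry their product $\sigma$-algebras, and let $\eta_j$ be the coordinate maps on $\X$. Words and pasts are written with the most recent symbol first. Thus, for $w\in A^\ell$ and $x\in\X_-$, the past $wx$ is obtained by letting $w$ occur after $x$. We write $x\sim_k y$ if the $k$ most recent symbols of $x,y\in\X_-$ coincide; for $k=0$ this is no restriction. The total variation distance is $\dtv(P,Q)=\sup_F|P[F]-Q[F]|$, which equals $\frac12\sum|P-Q|$ on a countable set.

A \emph{normalized potential} is a measurable function $\phi:\X_-\to\R$ such that $g=e^\phi$ satisfies $\sum_{a\in A}g(ax)=1$ for every $x\in\X_-$. Following \cite{GT22}, its \emph{$\chi^2$-variation} of order $k\ge0$ is
\[
\chi^2_k=\sup_{x\sim_k y}\ \sum_{a\in A}\frac{(g(ax)-g(ay))^2}{g(ay)}.
\]

A probability measure $\mu$ on $\X$ is \emph{compatible} with $\phi$ if, for all $n\ge0$ and $a\in A$, almost surely
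\[
\mu[\eta_{n+1}=a\mid\eta_n,\eta_{n-1},\dots]=g(a\eta_n\eta_{n-1}\cdots).
\]
Under such a measure, given the past $x$ at a time $n\ge0$, the next $\ell$ symbols have the law $P^x_\ell$ on $A^\ell$ defined by
\[
P^x_0(\varnothing)=1,\qquad P^x_{j+1}(aw)=g(awx)\,P^x_j(w)\quad(a\in A,\ w\in A^j).
\]
In particular, $\mu$ is determined by the law of its past at time $0$. A \emph{coupling} of $\mu$ and $\nu$ is a probability measure on $\X\times\X$ under which the two coordinate sequences $\hat\eta$ and $\hat\omega$ have laws $\mu$ and $\nu$.

\section{Results}

\begin{assump}[$\mathcal A$]
There are constants $C,\delta>0$ such that $\chi^2_0\le C$ and
\[
\chi^2_k\le\frac{C}{k^{1+\delta}}\qquad\text{for all }k\ge1.
\]
\end{assump}

\begin{remark}
The assumption is printed in \cite{GT22} for $k\ge1$ only. The bound at order $0$ is nevertheless used there, through the sum $\sum_{j\ge0}\chi_j^2$ in Lemma~6, and the theorem is false without it. Indeed, every Markov kernel has $\chi^2_k=0$ for $k\ge1$, whereas the random walk $g(ax)=2^{-|a-x_0|}/3$ on $A=\Z$ has $L(n)=1$ for all $n$.

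For finite $A$, the bounds for $k\ge1$ make $g$ a positive continuous function on a compact space. Then $\chi^2_0<\infty$ is automatic and we have at most enlarged $C$. Even in that case the constants must depend on the bound at order $0$: the two-state chain with a small switching probability $q$ has $L(n)=(1-2q)^n$.
\end{remark}

For $\beta\ge1$ and $n\ge1$, put $K_n=\lfloor n^\beta\rfloor$ and
\[
X_n=\mathbf 1\{\hat\eta_j\ne\hat\omega_j\text{ for some }j\in[K_n,K_{n+1})\}.
\]
The next two statements are Theorem~1 and Corollary~1 of \cite{GT22}.

\begin{theo}\label{main}
Suppose that the normalized potential $\phi$ satisfies $(\mathcal A)$, and that $\beta\ge1$ and $\beta>1/\delta$. Then any two measures $\mu,\nu$ compatible with $\phi$ have a coupling $\P$ such that
\[
\P[X_n=1]\le\frac{C_1}{n^{(\beta\delta+1)/2}}\qquad\text{for all }n\ge1,
\]
where $C_1$ depends only on $C$, $\delta$ and $\beta$.
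\end{theo}

\begin{coro}\label{relax}
Assume $(\mathcal A)$. If $\delta>1$, let $\gamma=(1+\delta)/2$. If $\delta\le1$, let $\gamma<\delta$ be arbitrary. Then $L(n)\le C_2\,n^{-\gamma}$ for all $n\ge1$, where $C_2$ depends only on $C$, $\delta$ and $\gamma$.
\end{coro}

For the mixing rate, \cite[Corollary~2]{GT22} gives every exponent smaller than $\delta/2$. Geometrically growing blocks give $\delta/2$ itself.

\begin{prop}\label{mix}
Assume $(\mathcal A)$. Then $M(n)\le C_3\,n^{-\delta/2}$ for all $n\ge1$, where $C_3$ depends only on $C$ and $\delta$.
\end{prop}

\section{Technical lemmas}

The first lemma compares the laws of one block after two different pasts.

\begin{lemma}\label{block}
If $r\ge0$, $\ell\ge1$ and $x\sim_r y$, then
\[
\dtv(P^x_\ell,P^y_\ell)^2\le1-\exp\Big(-\sum_{j=r}^{r+\ell-1}\chi^2_j\Big)\le\sum_{j=r}^{r+\ell-1}\chi^2_j.
\]
\end{lemma}

\begin{proof}
For positive probability vectors $P,Q$, let $H(P,Q)=\sum\sqrt{PQ}$. Jensen's inequality for the convex function $t\mapsto t^{-1/2}$ gives
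\[
H(P,Q)=\sum P\Big(\frac PQ\Big)^{-1/2}\ge\Big(\sum\frac{P^2}{Q}\Big)^{-1/2}=\Big(1+\sum\frac{(P-Q)^2}{Q}\Big)^{-1/2}.
\]
For $w\in A^j$ we have $wx\sim_{r+j}wy$, and hence $\sum_a\sqrt{g(awx)g(awy)}\ge e^{-\chi^2_{r+j}/2}$. Multiplying by $\sqrt{P^x_j(w)P^y_j(w)}$ and summing over $w$, we see that $H_j=H(P^x_j,P^y_j)$ satisfies
\[
H_{j+1}\ge e^{-\chi^2_{r+j}/2}H_j,\qquad H_0=1.
\]
To conclude, write $|P-Q|=|\sqrt P-\sqrt Q|\,(\sqrt P+\sqrt Q)$. By the Cauchy--Schwarz inequality, $\dtv(P^x_\ell,P^y_\ell)^2\le\frac14(2-2H_\ell)(2+2H_\ell)=1-H_\ell^2$.
\end{proof}

The second lemma is the induction. We write $\zeta(p)=\sum_{k\ge1}k^{-p}$.

\begin{lemma}\label{rec}
Let $p>1$, $\rho,\eps\ge0$ and an integer $N\ge1$ satisfy
\begin{equation}\label{small}
\rho+2^{p+1}\zeta(p)\,\eps\le(1+1/N)^{-p}.
\end{equation}
If $u_0,u_1,\ldots\in[0,1]$ and
\begin{equation}\label{recursion}
u_n\le\rho\,u_{n-1}+\eps\sum_{k=1}^{n-1}k^{-p}u_{n-k-1}\qquad\text{for all }n\ge1,
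\end{equation}
then $u_n\le N^p(n+1)^{-p}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
The claim is trivial for $n<N$. Let $n\ge N$ and assume it for all smaller indices. By symmetry,
\[
\sum_{k=1}^{n-1}k^{-p}(n-k)^{-p}\le2\sum_{1\le k\le n/2}k^{-p}(n/2)^{-p}\le2^{p+1}\zeta(p)\,n^{-p}.
\]
So \eqref{recursion} and \eqref{small} give $u_n\le N^pn^{-p}(1+1/N)^{-p}\le N^p(n+1)^{-p}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

By $(\mathcal A)$, we have $\sum_{j\ge0}\chi^2_j\le S:=C(2+1/\delta)$. Set
\[
p=\frac{\beta\delta+1}{2}>1,\qquad\rho=\sqrt{1-e^{-S}}<1,\qquad\eps=\sqrt{2^{\beta+\delta+1}\beta\,C\,N^{-\beta\delta}},
\]
where $N\ge2$ is the least integer for which \eqref{small} holds. It exists because the two sides of \eqref{small} tend to $\rho$ and to $1$ as $N\to\infty$, and it depends only on $C$, $\delta$ and $\beta$. We merge the blocks $N$ at a time: let $t_0=1$, let $t_n=K_{nN}$ for $n\ge1$, and let $I_n=[t_n,t_{n+1})$.

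\medskip\noindent\emph{The coupling.}
Draw the two pasts at time $0$ independently, according to their laws under $\mu$ and $\nu$. Then fill $I_0,I_1,\dots$ in turn. Given the two pasts $x,y$ at time $t_n-1$, let $\ell=t_{n+1}-t_n$, $P=P^x_\ell$ and $Q=P^y_\ell$, and place the pair of words $(v,w)$ on $I_n$ with probability
\[
\min\{P(v),Q(v)\}\ \text{ if }v=w,\qquad\frac{(P(v)-Q(v))^+\,(Q(w)-P(w))^+}{\dtv(P,Q)}\ \text{ if }v\ne w,
\]
where $0/0=0$. This is the usual maximal coupling. It is measurable in $(x,y)$, its marginals are $P$ and $Q$, and the two words differ with probability $\dtv(P,Q)$. Each sequence receives every block with the correct conditional law, so the resulting measure $\P$ is a coupling of $\mu$ and $\nu$.

\medskip\noindent\emph{The recursion.}
For $n\ge1$, let $F_n$ be the event that $\hat\eta$ and $\hat\omega$ differ somewhere in $I_n$. Let $F_0$ be the whole space, and put $u_n=\P[F_n]$. Fix $n\ge1$. The events
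\[
E_k=F_{n-k-1}\setminus(F_{n-k}\cup\dots\cup F_{n-1}),\qquad0\le k\le n-1,
\]
with $E_0=F_{n-1}$, partition the space. They depend only on the symbols before time $t_n$, and $\P[E_k]\le u_{n-k-1}$. Lemma~\ref{block} with $r=0$ gives
\begin{equation}\label{first}
\P[F_n\cap E_0]\le\rho\,u_{n-1}.
\end{equation}

Now let $1\le k\le n-1$. On $E_k$, the two pasts at time $t_n-1$ share their $r=t_n-t_{n-k}$ most recent symbols, and the next block has length $\ell=t_{n+1}-t_n$. Put $s=N^\beta n^{\beta-1}\ge2$. Since $(n-k)^\beta\le(n-k)n^{\beta-1}$ and $(n+1)^\beta-n^\beta\le\beta(2n)^{\beta-1}$, we have
\[
r\ge ks-1\ge ks/2,\qquad\ell\le2^{\beta-1}\beta s+1\le2^\beta\beta s.
\]
As $s\ge N^\beta k^{\beta-1}$, it follows that
\[
\sum_{j=r}^{r+\ell-1}\chi^2_j\le\frac{C\ell}{r^{1+\delta}}\le\frac{2^{\beta+\delta+1}\beta\,C}{s^{\delta}k^{1+\delta}}\le\frac{\eps^2}{k^{2p}}.
\]
Lemma~\ref{block} therefore gives $\P[F_n\cap E_k]\le\eps k^{-p}u_{n-k-1}$. Summing over $k$ and adding \eqref{first}, we obtain \eqref{recursion}.

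\medskip\noindent\emph{Conclusion.}
Given $m\ge1$, let $n=\lfloor m/N\rfloor$. Then $[K_m,K_{m+1})\subset I_n$ and $n+1>m/N$. By Lemma~\ref{rec},
\[
\P[X_m=1]\le u_n\le\frac{N^p}{(n+1)^p}\le\frac{N^{2p}}{m^p}.
\]
This is the theorem, with $C_1=N^{\beta\delta+1}$.\qed

\section{Proofs of Corollary \ref{relax} and Proposition \ref{mix}}

In both proofs we couple $\mu^x$ with $\mu^y$, for arbitrary pasts $x,y$, and bound the total variation distance by the probability of a disagreement.

\subsection{Proof of Corollary \ref{relax}}
We argue as in \cite{GT22}. If $m\in[K_n,K_{n+1})$, then $m\le(2n)^\beta$, and Theorem~\ref{main} gives
\[
L(m)\le C_1n^{-p}\le2^pC_1m^{-p/\beta},\qquad\text{where }\ \frac p\beta=\frac\delta2+\frac1{2\beta}.
\]
For $\delta>1$ take $\beta=1$. For $\delta\le1$ take $\beta>1/\delta$ so close to $1/\delta$ that $p/\beta\ge\gamma$.\qed

\subsection{Proof of Proposition \ref{mix}}
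Keep $S$ and $\rho$ from Section~\ref{proofmain}, and let $\lambda=\rho^{-1/\delta}>1$. Run the same coupling with $t_0=1$ and $t_{n+1}=t_n+\lceil\lambda^n\rceil$, and define $I_n$, $F_n$ and $u_n$ as before. For $n\ge1$, outside $F_{n-1}$ the two pasts at time $t_n-1$ share their $\lceil\lambda^{n-1}\rceil$ most recent symbols. Since $\sum_{j\ge r}\chi^2_j\le Sr^{-\delta}$ for $r\ge1$, Lemma~\ref{block} gives
\[
u_n\le\rho\,u_{n-1}+\sqrt S\,\lambda^{-(n-1)\delta/2}.
\]
Thus $v_n=\lambda^{n\delta/2}u_n$ satisfies $v_0=1$ and $v_n\le\sqrt\rho\,v_{n-1}+\sqrt{S/\rho}$, so it is bounded by a constant $c$ depending only on $C$ and $\delta$. For $m\in I_n$ we get
\[
M(m)\le\sum_{j\ge n}c\,\lambda^{-j\delta/2}=\frac{c\,\lambda^{-n\delta/2}}{1-\sqrt\rho}
\qquad\text{and}\qquad
m\le\sum_{j=0}^n\lceil\lambda^j\rceil\le\frac{2\lambda^{n+1}}{\lambda-1}.
\]
Together, these two inequalities give $M(m)\le C_3m^{-\delta/2}$.\qed

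\end{document}
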